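\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\ol}{\overline}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\artanh}{artanh}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Eigenvalue Estimates in an Arbitrary Norm]
{Sharp Eigenvalue Estimates for Non-normal Matrices in an Arbitrary Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b(n)$ be the least constant with
$\|(z-A)^{-1}\|\le b(n)\dist(z,\spec(A))^{-1}$ for every norm on $\bbC^n$,
every $n\times n$ matrix $A$, and all $\abs z\ge\|A\|$. We prove that
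$b(n)/n\to2$ and that, for large $n$, $2n-b(n)$ is positive and of exact
order $n^{1/3}$. We also find the sharp asymptotic constants for
power-bounded matrices and for Kreiss matrices.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Suppose a unit vector $x$ makes $\|(A-z)x\|$ small. To conclude that $A$ has
an eigenvalue near $z$, one needs to bound $\|(z-A)^{-1}\|$ in terms of
$\dist(z,\spec(A))$. For $n\times n$ matrices and the Euclidean norm, Davies
and Simon \cite{DS} proved that
\begin{equation}\label{1.1}
\dist(z,\spec(A))\,\|(z-A)^{-1}\|\le\cot\Bigl(\frac{\pi}{4n}\Bigr)
\qquad\text{if }\abs z\ge\|A\|,\ z\notin\spec(A),
\end{equation}
and that the constant, which is asymptotic to $4n/\pi$, is optimal.
Refinements within Hilbert space appear in \cite{Sz,SZ17,Fou}.

Our subject is \eqref{1.1} without the Euclidean hypothesis. Let $b(n)$ be
the supremum of its left side over all norms on $\bbC^n$, all $A$, and all
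$z\notin\spec(A)$ with $\abs z\ge\|A\|$, where $\|\cdot\|$ is the induced
operator norm. The problem is closely tied to the one for power-bounded
matrices, those with
\[
P(A)\equiv\sup_{k\ge0}\|A^k\|<\infty .
\]
For these, Davies and Simon obtained
$\|(1-A)^{-1}\|\le P(A)\,(3n/\dist(1,\spec(A)))^{3/2}$ and doubted the
exponent. Zarouf \cite{Za} reached the first power of the distance, in any
norm, with a constant of order $n^{3/2}$; see also Szehr \cite{Sz}. Szehr and
Zarouf \cite{SZ21} then lowered the constant to $\frac32\sqrt{e^2-1}\,n$. As
far as we know, this left
\[
1.27\ldots=\frac4\pi\le\liminf\frac{b(n)}n\le\limsup\frac{b(n)}n
\le\frac32\sqrt{e^2-1}=3.79\dots
\]
We close this gap and determine the sign and order of the next term.

\begin{main}\label{T1}
For every $n$,
\begin{equation}\label{1.2}
2n-6n^{1/3}\le b(n)\le\min\bigl(\tfrac52n,\ 2n+2n^{1/3}\bigr).
\end{equation}
For all sufficiently large $n$,
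\begin{equation}\label{1.3}
b(n)\le 2n-\tfrac16n^{1/3}.
\end{equation}
\end{main}

So, asymptotically, giving up the inner product in \eqref{1.1} costs exactly
a factor $\pi/2$. The same constant governs power-bounded operators.

\begin{main}\label{T2}
Let $A$ be a power-bounded operator on a complex Banach space, annihilated
by a polynomial of degree $n$. If $\abs z\ge1$ and $z\notin\spec(A)$, then
\begin{equation}\label{1.4}
\dist(z,\spec(A))\,\|(z-A)^{-1}\|\le b(n)P(A).
\end{equation}
Even for $n\times n$ matrices in the Euclidean norm, $n\ge2$, the constant
in \eqref{1.4} cannot be taken smaller than $b(n-1)$.
\end{main}

Theorem~\ref{T1} shows that $b(n)\le2n$ with at most finitely many
exceptions. We have not been able to exclude exceptions altogether, and we do
not compute the threshold in \eqref{1.3} or the exact coefficient of
$n^{1/3}$.

The proofs go through a problem about exponential sums. Call a list
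$\Lambda=(\lambda_1,\dots,\lambda_n)$, with repetitions allowed,
\emph{admissible} if $\Real\lambda_j\ge0$ and $\abs{\lambda_j}\ge1$ for all
$j$. Call it \emph{sectorial} if, in addition,
$\Real\lambda_j\ge\abs{\lambda_j}/10$. Let $E(\Lambda)$ be the space of
solutions on $[0,\infty)$ of $\prod_j(\frac d{dt}+\lambda_j)F=0$, and put
\[
\gamma(\Lambda)=\sup\{\abs{F(0)}\mid F\in E(\Lambda),\ \|F'\|_\infty\le1\},
\qquad \gamma(\emptyset)=0 .
\]
For sectorial $\Lambda$ the solutions decay exponentially, so with $f=-F'$,
\begin{equation}\label{1.5}
\gamma(\Lambda)=\sup\biggl\{\Bigl|\int_0^\infty f\,dt\Bigr|\biggm|
f\in E(\Lambda),\ \|f\|_\infty\le1\biggr\}.
\end{equation}
We measure how far $\Lambda$ is from $(1,\dots,1)$ by
\[
\Delta(\Lambda)=\sum_{j=1}^n\bigl(1-\Real\lambda_j^{-1}\bigr).
\]
Theorem~\ref{T1} is assembled from four statements. In each, $n$ is the
length of $\Lambda$.

\begin{main}\label{T3}
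$b(n)$ is the supremum of $\gamma(\Lambda)$ over admissible $\Lambda$. If
$\Lambda'$, of length $n'$, consists of those entries of an admissible
$\Lambda$ with $\Real\lambda_j\ge\abs{\lambda_j}/10$, then
\begin{equation}\label{1.6}
\gamma(\Lambda)\le\gamma(\Lambda')+1.9\,(n-n').
\end{equation}
\end{main}

\begin{main}\label{T4}
If $\Lambda$ is sectorial, then $\gamma(\Lambda)\le\frac52n$ and, for
$0<\veps\le\frac18$,
\begin{equation}\label{1.7}
\gamma(\Lambda)\le2n+16n\veps^2+\frac1{4\veps}
-\frac1{10}\bigl(\Delta(\Lambda)-3n\veps\bigr)_+ .
\end{equation}
\end{main}

\begin{main}\label{T5}
For all sufficiently large $n$, every sectorial $\Lambda$ with
$\Delta(\Lambda)\le10\sqrt n$ has $\gamma(\Lambda)\le2n-0.19\,n^{1/3}$.
\end{main}

\begin{main}\label{T6}
$\gamma(1,\dots,1)\ge2n-6n^{1/3}$.
\end{main}

\begin{proof}[Proof that Theorems~\ref{T3}--\ref{T6} $\Rightarrow$
Theorem~\ref{T1}]
The lower bound follows from Theorems~\ref{T3} and~\ref{T6}.

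Let $\Lambda$ be sectorial. For $n\ge8$, \eqref{1.7} with
$\veps=\frac14n^{-1/3}$ gives $\gamma(\Lambda)\le2n+2n^{1/3}$. For $n\le8$,
the same bound follows from $\gamma(\Lambda)\le\frac52n$. By \eqref{1.6},
both upper bounds in \eqref{1.2} extend to all admissible lists.

If $\Lambda$ is sectorial, $n\ge64$, and $\Delta(\Lambda)\ge10\sqrt n$, then
\eqref{1.7} with $\veps=n^{-1/2}$ gives
$\gamma(\Lambda)\le2n+16-0.45\sqrt n$. Together with Theorem~\ref{T5}, this
yields a constant $C$ such that $\gamma\le2n-0.19\,n^{1/3}+C$ for sectorial
lists of every length. For admissible $\Lambda$, \eqref{1.6} and
$n^{1/3}\le(n')^{1/3}+(n-n')^{1/3}$ now give
\[
\gamma(\Lambda)\le2n-0.19\,(n')^{1/3}-0.1\,(n-n')+C
\le2n-0.19\,n^{1/3}+C'
\]
with $C'$ absolute. This implies \eqref{1.3}.
\end{proof}

The framework comes from earlier work. Bounding inverses by interpolation on
the spectrum is the method of Nikolski \cite{Nik}; compare
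\cite[Section~6A]{DS}. Shifts on spaces with a supremum norm are used as
extremal operators in \cite{SZ21}, and in \cite{HSZ}, which finds the sharp
asymptotic constant in the related problem of Sch\"affer. The estimates of
\cite{Nik,Sz,SZ21} pass from an $\ell^1$ norm to an $\ell^2$ norm through a
geometric weight. Our bound $\frac52n$ is that argument in continuous time.
To reach the constant $2$, we use a weight that is nearly flat on $[0,2n]$
and then falls off over a length of order $n^{1/3}$. This requires
interpolating functions that are controlled on two vertical lines at once.

Section~\ref{s2} proves Theorems~\ref{T2} and~\ref{T3}. Sections~\ref{s3},
\ref{s4}, and~\ref{s5} prove Theorems~\ref{T4}, \ref{T5}, and~\ref{T6},
respectively. In Section~\ref{s6} we show that the sharp constant under the
Kreiss condition is $2e(n-1)+O(1/n)$, and we refine \eqref{1.1} itself.

\section{From Matrices to Exponential Sums}\label{s2}

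Write $\gamma_n$ for the supremum of $\gamma(\Lambda)$ over admissible lists
of length $n$. Lengthening a list enlarges $E(\Lambda)$, so $\gamma_n$ is
nondecreasing.

\begin{proof}[Proof of Theorem~\ref{T3} and of \eqref{1.4}]
Let $A$ and $z$ be as in Theorem~\ref{T2}, and set
\begin{equation}\label{2.1}
\delta=\dist(z,\spec(A)),\qquad H=\frac{\abs z}\delta\Bigl(1-\frac Az\Bigr).
\end{equation}
The roots of the minimal polynomial of $H$ form an admissible list $\Lambda$
of length at most $n$, and $\|H^{-1}\|=\delta\|(z-A)^{-1}\|$. Expanding
$e^{tA/z}$ in powers shows that $\|e^{-tH}\|\le P(A)$ for $t\ge0$. For a unit
vector $x$ and a unit functional $x^*$, the function
$F(t)=x^*(e^{-tH}H^{-1}x)$ lies in $E(\Lambda)$ and has $\abs{F'}\le P(A)$.
Hence $\|H^{-1}\|\le\gamma_nP(A)$. This is \eqref{1.4} with $\gamma_n$ in
place of $b(n)$. When $\abs z\ge\|A\|$, apply it to $A/z$ at the point $1$
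to get $b(n)\le\gamma_n$.

Conversely, let $\Lambda$ be admissible and let $X$ be the space of bounded
functions in $E(\Lambda)$, with the supremum norm. Left translation is a
contraction semigroup $e^{-tH}$ on $X$, where $H=-d/dt$ has its spectrum in
$\Lambda$. If $F\in E(\Lambda)$ and $F'$ is bounded, then $F=-H^{-1}F'$,
because differentiation is injective on $E(\Lambda)$. Thus
$\gamma(\Lambda)\le\|H^{-1}\|$. The contractions $A_h=e^{-hH}$ obey
$(1-A_h)/h\to H$ as $h\downarrow0$, so
\begin{equation}\label{2.2}
\lim_{h\downarrow0}\dist(1,\spec(A_h))\,\|(1-A_h)^{-1}\|
=\dist(0,\spec(H))\,\|H^{-1}\|\ge\gamma(\Lambda).
\end{equation}
If $\dim X<n$, add a zero block to $A_h$ and use the maximum norm on the
direct sum. This does not affect \eqref{2.2}, so $b(n)\ge\gamma_n$.

For \eqref{1.6}, let $\lambda$ be an entry with
$\Real\lambda<\abs\lambda/10$. Put $h=\pi/\abs{\Ima\lambda}$ and
$p=(1+e^{-h\Real\lambda})^{-1}$, so that $1-p+pe^{-\lambda h}=0$. For
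$F\in E(\Lambda)$ with $\abs{F'}\le1$, let
\[
G(t)=(1-p)F(t)+pF(t+h).
\]
This operation lowers the degree of the polynomial multiplying
$e^{-\lambda t}$. So $G$ belongs to the space of the list with one copy of
$\lambda$ deleted. Moreover, $\abs{G'}\le1$ and $\abs{F(0)-G(0)}\le ph$.
Since $h\le3.16/\abs\lambda$ and
$p\le\frac12+\frac14h\Real\lambda\le0.58$, we have $ph<1.9$. Delete such
entries one at a time.
\end{proof}

A standard diagonal scaling converts these examples into Euclidean ones.

\begin{lemma}\label{L2.1}
Let $x\in\bbC^n$ and $x^*\in(\bbC^n)^*$ be nonzero, with $x^*(x)=0$. There
are inner product norms $\|\cdot\|_L$, $L\ge1$, such that, uniformly for $M$
in bounded sets of matrices,
\[
\lim_{L\to\infty}L^{-2}\|M\|_L=\abs{x^*(Mx)}.
\]
\end{lemma}

\begin{proof}
Choose a basis whose first vector is $x$ and whose last coordinate
functional is $x^*$. Conjugation by
$\mathrm{diag}(L^{-1},1,\dots,1,L)$ multiplies $M_{n1}=x^*(Mx)$ by $L^2$,
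and every other entry by at most $L$.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{T2}]
By \eqref{2.2}, there is a contraction $A$ on a space $X$ of dimension $n-1$
with $\delta=\dist(1,\spec(A))\le1$ and $\delta\|(1-A)^{-1}\|$ as close to
$b(n-1)$ as we wish. Pick unit $u$ and $u^*$ with
$\abs{u^*((1-A)^{-1}u)}=\|(1-A)^{-1}\|$. On $\bbC\oplus X$ define
\[
\tilde A(\xi,v)=(0,\xi u+Av),\qquad x=(1,0),\qquad x^*(\xi,v)=u^*(v).
\]
Then $\tilde A$ is power bounded and $\dist(1,\spec(\tilde A))=\delta$. Also
$x^*(x)=0$, $\abs{x^*(\tilde A^kx)}\le1$ for all $k$, and
$\abs{x^*((1-\tilde A)^{-1}x)}=\|(1-A)^{-1}\|$. Apply Lemma~\ref{L2.1} to
the powers of $\tilde A$ and to $(1-\tilde A)^{-1}$.
\end{proof}

\section{Bounds on Two Vertical Lines}\label{s3}

In this section and the next, $\Lambda$ is sectorial. We write $s=\Real s+iy$
and $\hat\phi(s)=\int_0^\infty e^{-st}\phi(t)\,dt$.

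Let $m$ be a rational function, bounded on $\{\Real s\ge-\veps\}$, with
$m(0)=1$, that vanishes on $\Lambda$ counting multiplicity. We call $m$ an
\emph{$\veps$-multiplier}. Define $\phi$ by
\begin{equation}\label{3.1}
\hat\phi(s)=\frac{1-m(s)}s .
\end{equation}
Since $\hat\phi(s)-1/s$ vanishes on $\Lambda$ counting multiplicity,
\begin{equation}\label{3.2}
\int_0^\infty f\,dt=\int_0^\infty f\phi\,dt\qquad\text{for }f\in E(\Lambda).
\end{equation}
By \eqref{1.5}, $\gamma(\Lambda)\le\|\phi\|_1$.

\begin{lemma}\label{L3.1}
Let $m$ be an $\veps$-multiplier with $\abs m\le e^{\veps T}$ on
$\Real s=-\veps$. Then
\begin{equation}\label{3.3}
\int_0^\infty\abs\phi^2e^{2\veps t}\,dt\le\frac{e^{2\veps T}-1}{2\veps}.
\end{equation}
If also $\abs m\le1$ on $\Real s=0$, and $\tau=-\Real m'(0)$, then
\begin{equation}\label{3.4}
\gamma(\Lambda)\le\frac{\tau+T}2+\frac1{4\veps}.
\end{equation}
\end{lemma}

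\begin{proof}
On $\Real s=-\veps$, harmonic measure for the point $0$ is
$d\omega=\veps\,dy/(\pi\abs s^2)$, so $\int m\,d\omega=1$. By Plancherel's
theorem, the left side of \eqref{3.3} equals
\[
\frac1{2\veps}\int\abs{1-m}^2\,d\omega
=\frac1{2\veps}\Bigl(\int\abs m^2\,d\omega-1\Bigr),
\]
which proves \eqref{3.3}.

If $\abs m\le1$, then $\abs{1-m}^2\le2\Real(1-m)$. Using the Poisson formula
in the right half-plane and monotone convergence,
\[
\int_0^\infty\abs\phi^2\,dt\le\frac1\pi\int\frac{\Real(1-m(iy))}{y^2}\,dy
=\lim_{x\downarrow0}\frac{\Real(1-m(x))}x=\tau .
\]
Now take $w(t)=(1+e^{2\veps(t-T)})^{-1}$. We have
\[
\int_0^\infty w\,dt=\frac{\log(1+e^{2\veps T})}{2\veps}
\le T+\frac{e^{-2\veps T}}{2\veps},\qquad
\int_0^\infty\frac{\abs\phi^2}w\,dt\le\tau+\frac{1-e^{-2\veps T}}{2\veps}.
\]
Add these and use $2\abs\phi\le w+\abs\phi^2/w$.
\end{proof}

Both $\tau$ and $T$ add when multipliers are multiplied, so we can treat one
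$\lambda$ at a time. Write
\begin{equation}\label{3.5}
\mu=\lambda^{-1}=c+i\sigma,\qquad d=1-c .
\end{equation}
Then $0<c\le1$ and $\sigma^2\le d(2-d)$. A Blaschke factor has $\tau=2c$ and,
when $\abs\lambda=1$, $T\approx2/c$. This is acceptable only for $c$ near
$1$. In the remaining cases we move the pole.

\begin{lemma}\label{L3.2}
Let $0<\veps\le\frac18$. The list $(\lambda)$ has an $\veps$-multiplier that
satisfies all the hypotheses of Lemma~\ref{L3.1} with
\[
\tau+T\le4+32\veps^2-\tfrac15(d-3\veps)_+ .
\]
\end{lemma}

\begin{proof}
For $\alpha\ge c$, consider
\[
m(s)=\frac{1-\mu s}{1+(\alpha-i\sigma)s}
=\frac{v-i\sigma-c}{v-i\sigma+\alpha},\qquad v=\frac1s .
\]
Then $m(0)=1$, $m(\lambda)=0$, $\tau=c+\alpha$, and $\abs m\le1$ on the
imaginary axis. We will use
\begin{equation}\label{3.6}
\log\frac{1+x}{1-x}\le2x+0.7x^3\qquad\text{for }0\le x\le\tfrac15 .
\end{equation}

\emph{Case $d\le3\veps$.} Here $c\ge\frac58$. Take $\alpha=c$, so that
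$\abs m=\abs{s-\lambda}/\abs{s+\bar\lambda}$. Since $\Real\lambda\ge c$, we
have $\abs m\le(c+\veps)/(c-\veps)$ on $\Real s\ge-\veps$. By \eqref{3.6},
we may take $T=2/c+0.7\veps^2/c^3$, and then
\[
\tau+T=4+\frac{2d^2}c+\frac{0.7\veps^2}{c^3}\le4+(28.8+2.9)\veps^2 .
\]

\emph{Case $d>3\veps$.} Take $\alpha=1$, so that $\tau=2-d$, and put
\[
\eta=\veps\bigl(1+\tfrac25d\bigr)\le0.175,\qquad R=\frac{1+\eta}{1-\eta}.
\]
We claim that $\abs m\le R$ on $\Real s\ge-\veps$. In the $v$-plane,
$\{\Real s<-\veps\}$ is the open disk with diameter $[-1/\veps,0]$. The set
$\{\abs m>R\}$ is the open disk with diameter
$[i\sigma-x_+,\,i\sigma-x_-]$, where
\[
x_-=\frac{R-c}{R+1}=\frac{d+\eta\tau}2,\qquad
x_+=\frac{R+c}{R-1}=\frac{\tau+\eta d}{2\eta}.
\]
Note that $x_->0$ and $\veps^{-1}-x_+=d(\frac95-\eta)/(2\eta)>0$. Comparing
the distance between the centers with the difference of the radii, we see
that the second disk lies in the first if
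$x_-(\veps^{-1}-x_+)\ge\sigma^2$. As $\sigma^2\le d\tau$, it suffices that
\[
d\bigl(\tfrac95-\eta\bigr)\ge\eta\tau\bigl(\tfrac{11}5+\eta\bigr).
\]
This holds because $\eta\tau\le2\veps\le\frac23d$ and $\eta\le0.175$. The
claim follows. By \eqref{3.6}, we may take $T=2+\frac45d+2\veps^2$, which
gives $\tau+T=4-\frac15d+2\veps^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Inequality \eqref{1.7} is \eqref{3.4} for the product of the multipliers
that Lemma~\ref{L3.2} provides for $\lambda_1,\dots,\lambda_n$.

For the other bound, take $\veps=2/(5n)$ and
\[
m(s)=\prod_{j=1}^n\frac{\lambda_j-s}{s+\bar\lambda_j+2\veps}\cdot
\frac{\bar\lambda_j+2\veps}{\lambda_j}.
\]
On $\Real s=-\veps$ we have $\abs m\le(1+2\veps)^n\le e^{2n\veps}$. By
\eqref{3.3} and the Schwarz inequality,
\[
\|\phi\|_1^2\le\frac{e^{4n\veps}-1}{4\veps^2}
=\tfrac{25}{16}(e^{8/5}-1)n^2<\tfrac{25}4n^2 .\qedhere
\]
\end{proof}

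\section{Getting Below $2n$}\label{s4}

We now prove Theorem~\ref{T5}. When $\Delta=\Delta(\Lambda)$ is small,
functions in $E(\Lambda)$ have little $L^2$ mass beyond a time near $2n$,
and we can use a sharp cutoff in place of $w$. The scale $n^{1/3}$ is the
familiar Airy scale at the turning point of a Laguerre function.

Assume $\Delta\le10\sqrt n$. All $O$ and $o$ estimates refer to $n\to\infty$
and are uniform in $\Lambda$. With the notation \eqref{3.5} for each
$\lambda_j$, set
\[
B(s)=\prod_{j=1}^n\frac{1-\mu_js}{1+\bar\mu_js},\qquad
D=-B'(0)=2n-2\Delta,\qquad T_0=2n+2\Delta,
\]
and $\veps=(2n)^{-1/3}$. The poles of $B$ lie in $\Real s\le-\frac1{10}$, so
$B$ is an $\veps$-multiplier for large $n$.

\begin{lemma}\label{L4.1}
There is a real $y_0$ such that, uniformly for real $y$,
\[
e^{-\veps T_0}\abs{B(-\veps+iy)}
\le\bigl(e^{1/3}+o(1)\bigr)e^{-(y-y_0)^2/\veps^2}+o(1).
\]
\end{lemma}

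\begin{proof}
Let $q_j(y)=1+2\sigma_jy+\abs{\mu_j}^2y^2$. Since $\Lambda$ is sectorial,
$q_j\ge c_j^2/\abs{\mu_j}^2\ge\frac1{100}$. At $s=-\veps+iy$,
\begin{align*}
\log\biggl|\frac{1-\mu_js}{1+\bar\mu_js}\biggr|
&=\artanh\frac{2c_j\veps}{q_j+\abs{\mu_j}^2\veps^2}\\
&=\frac{2c_j}{q_j}\,\veps
+\biggl(\frac{8c_j^3}{3q_j^3}-\frac{2c_j\abs{\mu_j}^2}{q_j^2}\biggr)\veps^3
+O(\veps^5).
\end{align*}
The coefficient of $\veps^3$ is bounded, and it equals
$\frac23+O(d_j+\abs y)$. Put $\psi(y)=\sum_j2c_j/q_j(y)$. Since
$n\veps^3=\frac12$,
\begin{equation}\label{4.1}
\log\abs{B(-\veps+iy)}=\veps\psi(y)+
\begin{cases}\frac13+o(1)&\text{if }\abs y\le n^{-1/5},\\
O(1)&\text{for all }y.\end{cases}
\end{equation}

Suppose $\abs y\le n^{-1/5}$. From $\sigma_j^2\le2d_j$ and
$1-\abs{\mu_j}^2\le2d_j$ we get
\[
\frac{c_j}{q_j}=c_j-2c_j\sigma_jy-y^2+O(d_jy^2+y^4).
\]
Let $y_0=-n^{-1}\sum_jc_j\sigma_j$. By the Schwarz inequality,
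$ny_0^2\le2\Delta$. Hence
\begin{align*}
\psi(y)&=D+2ny_0^2-2n(y-y_0)^2+O(\Delta y^2+ny^4)\\
&\le T_0-2n(y-y_0)^2+O(n^{1/5}).
\end{align*}
As $2n\veps=\veps^{-2}$ and $\veps n^{1/5}\to0$, \eqref{4.1} gives the lemma
in this range.

Suppose $\abs y\ge n^{-1/5}$, and let $Y=\min(\abs y,1)$. Then
\[
\frac{c_j}{q_j}-\frac1{1+y^2}
\le\frac{(1-\abs{\mu_j}^2)y^2-2\sigma_jy}{q_j(1+y^2)}
\le200\,(d_j+\abs{\sigma_j}Y).
\]
Since $\sum_j\abs{\sigma_j}\le\sqrt{2n\Delta}=O(n^{3/4})$, for large $n$ we
obtain
\[
\psi(y)\le2n-nY^2+O(n^{1/2}+n^{3/4}Y)\le T_0-\tfrac12n^{3/5}.
\]
By \eqref{4.1}, $e^{-\veps T_0}\abs B=o(1)$ in this range.
\end{proof}

Now fix
\[
T=T_0-\veps^{-1}\log2 ,
\]
which is positive for large $n$. Write $\|\cdot\|$ for the norm of
$L^2(0,\infty)$ and $\|\cdot\|_T$ for that of $L^2(T,\infty)$. Let $\phi$ be
given by \eqref{3.1} with $m=B$.

\begin{lemma}\label{L4.2}
For large $n$,
\[
\|f\|_T\le\tfrac25\|f\|\quad\text{for all }f\in E(\Lambda),\qquad
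\|\phi\|_T\le\tfrac25\sqrt{2/\veps}.
\]
\end{lemma}

\begin{proof}
Say that a function $G$ on the line $\Real s=\veps$ has \emph{size} $M$ if
\[
\sup\abs G\le\frac M{\sqrt{2\veps}},\qquad
\frac1{2\pi}\int\abs G^2\,dy\le M^2 .
\]
For $h\in L^2(0,\infty)$, $\hat h$ has size $\|h\|$. The function $1/s$ has
size $\sqrt{2/\veps}$. For $G$ of size $M$, let
\[
I(G,h)=\frac1{2\pi}\int_{\Real s=-\veps}e^{sT}B(s)\,G(-s)\,\hat h(-s)\,dy .
\]
On this line, $\abs{e^{sT}}=2e^{-\veps T_0}$. Insert Lemma~\ref{L4.1}, using
the supremum bounds against the Gaussian and the $L^2$ bounds against the
remainder. This gives
\begin{equation}\label{4.2}
\abs{I(G,h)}\le\biggl(2e^{1/3}\cdot\frac{\veps\sqrt\pi}{2\pi}\cdot
\frac1{2\veps}+o(1)\biggr)M\|h\|\le\tfrac25M\|h\|
\end{equation}
for large $n$, because $e^{1/3}/(2\sqrt\pi)<0.394$.

If $e^{\veps t}u\in L^2(0,\infty)$, then by Plancherel's theorem
\begin{equation}\label{4.3}
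\int_0^\infty u(T+t)h(t)\,dt
=\frac1{2\pi}\int_{\Real s=-\veps}e^{sT}\hat u(s)\,\hat h(-s)\,dy .
\end{equation}
Take $u=\bar f$ with $f\in E(\Lambda)$. Then
$\hat u=p/\prod_j(1+\bar\mu_js)$ with $\deg p<n$, so $\hat u/B$ vanishes at
infinity and has poles only in the right half-plane. Thus
$\hat u(s)=B(s)\hat g(-s)$ for some $g\in L^2(0,\infty)$. Since $\abs B=1$
on the imaginary axis, $\|g\|=\|f\|$. So \eqref{4.3} equals $I(\hat g,h)$,
and \eqref{4.2} gives the first bound.

Next take $u=\phi$, so that $\hat u=1/s-B/s$. On $\Real s=-\veps$, $1/s$ is
the two-sided Laplace transform of a function supported in $(-\infty,0]$, so
it contributes nothing to \eqref{4.3}. What remains is $I(1/s,h)$, and
\eqref{4.2} gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
The function $\hat\phi$ vanishes at infinity and has denominator
$\prod_j(1+\bar\mu_js)$, so $\bar\phi\in E(\Lambda)$. By \eqref{3.2},
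$\|\phi\|^2=\int\bar\phi\,dt=D$.

Let $f\in E(\Lambda)$ with $\abs f\le1$, and put $r=\|f-\bar\phi\|$. By
\eqref{3.2} again,
\[
2\Real\int_0^\infty f\,dt=\|f\|^2+D-r^2\le T+D+\|f\|_T^2-r^2 .
\]
Lemma~\ref{L4.2}, applied to $f-\bar\phi$, gives
$\|f\|_T\le\|\phi\|_T+\frac25r$. Maximizing over $r$,
\[
\|f\|_T^2-r^2\le\frac{\|\phi\|_T^2}{1-\frac4{25}}\le\frac8{21\veps}.
\]
We have $T_0+D=4n$, and $f$ may be multiplied by any unimodular constant.
Therefore
\[
\gamma(\Lambda)\le2n-\tfrac12\bigl(\log2-\tfrac8{21}\bigr)(2n)^{1/3}
\le2n-0.19\,n^{1/3}.\qedhere
\]
\end{proof}

\section{Laguerre Polynomials and the Lower Bound}\label{s5}

By \eqref{1.5}, we need $f=pe^{-t}$ with $\deg p<n$, $\abs f\le1$, and
$\int f\,dt$ close to $2n$. We take $f$ to be the tail of a probability
distribution. Maximizing its mean is then the classical variational problem
for the largest zero of a Laguerre polynomial \cite{Szego}, and a simple
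trial vector is enough.

\begin{proof}[Proof of Theorem~\ref{T6}]
For $n\le5$ the asserted bound is negative, so let $n\ge6$. Put
$N=\lceil n/2\rceil$ and $\ell=\lfloor2n^{1/3}\rfloor$. Then $\ell\le N$.
The Laguerre polynomials $L_k$ are orthonormal for $e^{-t}dt$ and obey
\[
tL_k=-(k+1)L_{k+1}+(2k+1)L_k-kL_{k-1}.
\]
Let $Q=\sum_k(-1)^ka_kL_k$, where
\[
a_{N-j}=\sqrt{\frac2{\ell+1}}\,\sin\frac{\pi j}{\ell+1},
\qquad j=1,\dots,\ell,
\]
and all other $a_k$ vanish. Then $\sum a_k^2=1$ and
$\sum a_{k-1}a_k=\cos\frac\pi{\ell+1}$. Define
\[
f(t)=\int_t^\infty Q(u)^2e^{-u}\,du .
\]
We have $0\le f\le1$, and $f=pe^{-t}$ with $\deg p\le2N-2<n$. The sequence
$a_k^2$ is symmetric about $k=N-\frac{\ell+1}2$, and $a_{k-1}a_k$ is
symmetric about $k=N-\frac\ell2$. So
\begin{align*}
\int_0^\infty f\,dt&=\int_0^\infty tQ^2e^{-t}\,dt
=\sum_k(2k+1)a_k^2+2\sum_kk\,a_{k-1}a_k\\
&=(2N-\ell)\Bigl(1+\cos\frac\pi{\ell+1}\Bigr)
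\ge2n-2\ell-\frac{\pi^2n}{2(\ell+1)^2}.
\end{align*}
The last expression is at least $2n-(4+\pi^2/8)n^{1/3}\ge2n-6n^{1/3}$.
\end{proof}

\section{Two Extensions}\label{s6}

\subsection*{A. The Kreiss condition}

One can weaken power boundedness by assuming only that $\spec(A)$ lies in
the closed unit disk and
\[
K(A)\equiv\sup_{\abs w>1}(\abs w-1)\|(w-A)^{-1}\|<\infty .
\]
Let $k(n)$ be the least constant for which \eqref{1.4} holds with
$k(n)K(A)$ on the right, for all $n\times n$ matrices and all norms. Bounds
of this type with unspecified constants appear in \cite{Jin}. Combining
\eqref{1.4} with Spijker's form of the Kreiss matrix theorem,
$P(A)\le enK(A)$ \cite{Sp}, gives a constant of order $n^2$. The true order
is again linear. The upper bound below is an argument of Bernstein--Walsh
type.

\begin{theorem}\label{T6.1}
For $n\ge3$,
\[
2n\Bigl(1+\frac2{n-2}\Bigr)^{(n-2)/2}\le k(n)
\le2n\Bigl(1+\frac2{n-1}\Bigr)^{(n-1)/2}<2en .
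\]
The lower bound already holds for the Euclidean norm. In particular,
$k(n)=2e(n-1)+O(1/n)$.
\end{theorem}

\begin{proof}
Define $H$ by \eqref{2.1}. Its eigenvalues $\lambda_j$ form an admissible
list. For $\Real s>0$, the point $w=z(1+\delta s/\abs z)$ has
$\abs w-1\ge\delta\Real s$, so
\[
\|(s+H)^{-1}\|=\delta\|(w-A)^{-1}\|\le K(A)/\Real s .
\]
Let $r(s)=x^*((s+H)^{-1}x)$ with $x$ and $x^*$ of norm one. We must bound
$r(0)$. Use the variable $\zeta=(1-s)/(1+s)$, for which
\begin{equation}\label{6.1}
1-\abs\zeta^2=\frac{4\Real s}{\abs{1+s}^2}.
\end{equation}
The points $s=0,\infty,-1$ become $\zeta=1,-1,\infty$. Each $-\lambda_j$
becomes a point $p_j$ with $\abs{p_j}\ge1$ and $\Real p_j\le0$, or
$p_j=\infty$. For $0<\rho<1$, let
\[
\beta_p(\zeta)=\frac{\rho(\zeta-p)}{\bar p\zeta-\rho^2},\qquad
\beta_\infty(\zeta)=\frac\rho\zeta .
\]
These have modulus one on $\abs\zeta=\rho$. Since $r$ vanishes at
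$\zeta=-1$ and $1+s=2/(1+\zeta)$, the function
\[
(1+s)^2\,r\,\beta_{-1}\,\beta_\infty^{-2}\prod_{j=1}^n\beta_{p_j}
\]
is analytic in $\abs\zeta\ge\rho$, including infinity. By \eqref{6.1}, it is
bounded by $4K(A)/(1-\rho^2)$ on $\abs\zeta=\rho$, and hence also at
$\zeta=1$. There $\abs{\beta_{p_j}}\ge\rho$, $\beta_\infty=\rho$, and
$\abs{\beta_{-1}}=2\rho/(1+\rho^2)$. Thus
\[
\abs{r(0)}\le\frac{2(1+\rho^2)}{(1-\rho^2)\rho^{n-1}}\,K(A).
\]
The choice $\rho^2=(n-1)/(n+1)$ gives the upper bound.

For the lower bound, take $r(s)=(1-s)^{n-2}(1+s)^{-n}$. By \eqref{6.1},
\[
\sup_{\Real s>0}(\Real s)\abs{r(s)}
=\sup_{\abs\zeta<1}\tfrac14(1-\abs\zeta^2)\abs\zeta^{n-2}
=\frac1{2n}\Bigl(\frac{n-2}n\Bigr)^{(n-2)/2}\equiv\kappa .
\]
By partial fractions, $r(s)=x^*((s+H)^{-1}x)$, where $H$ is an $n\times n$
Jordan block with eigenvalue $1$. Here $x^*(x)=0$, since $r(s)=O(s^{-2})$ at
infinity. Let $A=1-hH$ with $0<h\le\frac12$, and write $w=1+hs$. Then
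$x^*((w-A)^{-1}x)=r(s)/h$ and $\dist(1,\spec(A))=h$. If $\abs w>1$, then
$\abs{s+2}>2$, and $s^2r(s)$ is bounded on that set. Also
$\abs w-1\le h\Real s+\frac12h^2\abs s^2$. Hence
\[
\sup_{\abs w>1}(\abs w-1)\,\abs{x^*((w-A)^{-1}x)}\le\kappa+O(h),
\]
while $h\,x^*((1-A)^{-1}x)=r(0)=1$. The matrices
$(\abs w-1)(w-A)^{-1}$, $\abs w>1$, form a bounded set. Apply
Lemma~\ref{L2.1} and then let $h\downarrow0$ to get $k(n)\ge1/\kappa$.
\end{proof}

\subsection*{B. All the eigenvalues in the Euclidean case}

The constant in \eqref{1.1} is optimal, but the inequality uses only the
nearest eigenvalue. Szehr \cite{Sz} expressed the optimal bound for a given
spectrum as the resolvent norm of a model matrix. The following closed form
uses only the distances to the eigenvalues. It becomes \eqref{1.1} when all
of them are replaced by the smallest.

\begin{theorem}\label{T6.2}
In the Euclidean norm, let $\abs z\ge\|A\|$ and $z\notin\spec(A)$. Let
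$\delta_1,\dots,\delta_n$ be the distances from $z$ to the eigenvalues of
$A$, counting multiplicity. Then $\|(z-A)^{-1}\|\le R$, where $R$ solves
\[
\sum_{j=1}^n\arctan\frac1{R\delta_j}=\frac\pi4 .
\]
For any prescribed ratios of the $\delta_j$, equality is attained in a
limit.
\end{theorem}

\begin{proof}
We may assume $z=1$ and $A$ upper triangular. By
\cite[Proposition~2.1]{DS}, the $(j,k)$ entry of $(1-A)^{-1}$ has modulus at
most $2(\delta_j\delta_k)^{-1/2}$ for $j<k$, and modulus $\delta_j^{-1}$ for
$j=k$. Put $x_j=1/(R\delta_j)$. Let $Y$ be upper triangular with
$Y_{jj}=x_j$ and $Y_{jk}=2\sqrt{x_jx_k}$ for $j<k$. Then
$\|(1-A)^{-1}\|\le R\|Y\|$.

Set $\omega_j=2\sum_{i\le j}\arctan x_i$, so that $\omega_0=0$ and
$\omega_n=\pi/2$, and define positive vectors by
\[
u_j=x_j^{-1/2}(\cos\omega_{j-1}-\cos\omega_j),\qquad
v_j=x_j^{-1/2}(\sin\omega_j-\sin\omega_{j-1}).
\]
The sums defining $Yu$ and $Y^*v$ telescope. Using
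$x_j=\tan\frac12(\omega_j-\omega_{j-1})$,
\begin{align*}
(Yu)_j&=x_j^{1/2}(\cos\omega_{j-1}+\cos\omega_j)=v_j,\\
(Y^*v)_j&=x_j^{1/2}(\sin\omega_{j-1}+\sin\omega_j)=u_j .
\end{align*}
So $u$ is a positive eigenvector of the positive matrix $Y^*Y$ with
eigenvalue $1$. By the Perron--Frobenius theorem, $\|Y\|=1$.

Finally, $Y+Y^*\ge0$, so $A_h=\exp(-hY^{-1})$ is a contraction. As
$h\downarrow0$, its eigenvalues lie at distances asymptotic to $h/x_j$ from
$1$, and $h\|(1-A_h)^{-1}\|\to1$. This gives equality in the limit.
\end{proof}

\begin{thebibliography}{11}

\bibitem{DS} E.~B.~Davies and B.~Simon, \emph{Eigenvalue estimates for
non-normal matrices and the zeros of random orthogonal polynomials on the
unit circle}, J. Approx. Theory \textbf{141} (2006), 189--213.

\bibitem{Fou} K.~Fouchet, \emph{Sharp estimate on the resolvent of a
finite-dimensional contraction}, arXiv:2505.12901.

\bibitem{HSZ} S.~Houache, O.~Szehr, and R.~Zarouf, \emph{Sch\"affer's matrix
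inequality: the exact asymptotic constant}, arXiv:2608.20217.

\bibitem{Jin} Z.~Jin, \emph{An improvement of the resolvent estimate in the
Kreiss matrix theorem}, arXiv:2202.00457.

\bibitem{Nik} N.~K.~Nikolski, \emph{Condition numbers of large matrices and
analytic capacities}, St. Petersburg Math. J. \textbf{17} (2006), 641--682.

\bibitem{Sp} M.~N.~Spijker, \emph{On a conjecture by LeVeque and Trefethen
related to the Kreiss matrix theorem}, BIT \textbf{31} (1991), 551--555.

\bibitem{Szego} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed.,
American Mathematical Society, Providence, RI, 1975.

\bibitem{Sz} O.~Szehr, \emph{Eigenvalue estimates for the resolvent of a
non-normal matrix}, J. Spectr. Theory \textbf{4} (2014), 783--813.

\bibitem{SZ17} O.~Szehr and R.~Zarouf, \emph{Maximum of the resolvent over
matrices with given spectrum}, J. Funct. Anal. \textbf{272} (2017),
819--847.

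\bibitem{SZ21} O.~Szehr and R.~Zarouf, \emph{A constructive approach to
Sch\"affer's conjecture}, arXiv:1705.10704. See also \emph{Explicit
counterexamples to Sch\"affer's conjecture}, J. Math. Pures Appl.
\textbf{146} (2021), 1--30.

\bibitem{Za} R.~Zarouf, \emph{Une am\'elioration d'un r\'esultat de
E.~B.~Davies et B.~Simon}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009),
939--942.

\end{thebibliography}

\end{document}
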